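# Exact ordering transition from environmental path-entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents that maximise the entropy of their future visual states are known from simulations to flock. We analyse the Devereux–Turner model exactly in the limit of a long time horizon $\tau$. The entropy rule reduces to pursuit: each agent turns towards the predicted position of the agent that it can most easily reach. Weak cognitive noise is shown to align groups that would remain split without it, giving an order of at least $0.991$ at the published speeds and turning angle. For small turning angle $\Delta\theta$ and many agents $N$ we obtain a continuous order-disorder transition at post-decision noise $\eta_c^2=(4/\pi)\Delta\theta\cos\xi$. Here $\xi$ is the end angle of an Euler elastica fixed by the cognitive noise $\eta_\theta$, and $\eta_c$ vanishes at $\eta_\theta^2\tau\ln N=2\pi$. The long horizon is essential: at finite $\tau$ and $N$, any post-decision noise eventually destroys the order.

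---

Bird flocks, fish schools and many synthetic active systems move in an ordered way without a leader. Standard models obtain this order, and its loss under noise, from a rule that tells neighbours to align [1–3]. They describe the consequences of alignment but leave its origin open.

Another line of work supposes only that an agent acts to keep many futures available [4,5]. Charlesworth and Turner [6] applied this idea to vision and found flocks. Devereux and Turner [7] recast it as the maximisation of a path entropy and reported three effects in simulations. Co-alignment appears spontaneously, it is lost under either of two forms of noise, and weak noise improves it. Later numerical studies added leaders [8] or replaced entropy by empowerment [9]. Interaction rules have been derived for an abstract ensemble of future trees [5], and for utilities that already contain an alignment score [10]. To our knowledge no alignment interaction, ordered phase or critical noise has been derived from the visual entropy itself. In this letter we prove a version of each of the three effects for long horizons. The proofs are in S1–S7.

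We use the model of Ref. [7]. There are $N\ge2$ unit discs with headings $\theta_i$ in the unbounded plane. At each step an agent takes one of five actions $\alpha$. It goes straight at speed $v_0$ or $v_0\pm\Delta v$, or it turns by $\pm\Delta\theta$ and moves at speed $v_0$. Its visual state $\psi$ records which of $n_s$ equal angular sensors are at least half covered by other discs.

To choose, the agent explores the tree of its own actions to depth $\tau$. It predicts that every other agent moves at speed $v_0$, with independent Gaussian changes of heading of standard deviation $\eta_\theta$ per step (*cognitive noise*). Each agent draws a fresh prediction at every decision. It then maximises

$$S(\alpha)=-\sum_\psi p(\psi|\alpha)\ln p(\psi|\alpha),\tag{1}$$

where $p(\psi|\alpha)$ is the fraction of the nodes on branch $\alpha$ that have state $\psi$. Each node counts once, and ties are broken uniformly at random. Normalising by the whole tree gives $(S+\ln5)/5$ and hence the same choice. Before the move, a Gaussian angle of standard deviation $\eta$ is added to the heading (*post-decision noise*). The order is $\phi=|N^{-1}\sum_je^{\mathrm i\theta_j}|$.

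We take $\Delta\theta=2\pi/q$ with $q\ge8$ even, and assume

$$0<\Delta v<v_0<v_*:=(v_0+\Delta v)\cos(\Delta\theta/2).$$

The *reference values* of Ref. [7], $v_0=10$, $\Delta v=2$ and $\Delta\theta=15^\circ$, satisfy these conditions.

A typical path in a deep tree diffuses, while the predicted agents move away ballistically. Seeing anything is therefore a rare event, and the entropy is controlled by its probability. In the frame of the deciding agent let $e_n=e^{\mathrm in\Delta\theta}$, $n\in\mathbb Z_q$, be the possible headings, viewed as plane vectors. For a vector $\lambda$ define

$$L(\lambda)_{mn}=\frac15\sum_{\alpha:\,m\to n}e^{v_\alpha\lambda\cdot e_n},\tag{2}$$

where $v_\alpha$ is the speed of action $\alpha$. Let $e^{\Lambda(\lambda)}$ be the largest eigenvalue and $h$ its positive right eigenvector. Such eigenvectors are a standard tool for conditioned Markov processes [11]. Set

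$$I(u)=\max_\lambda\,[\lambda\cdot u-\Lambda(\lambda)],\tag{3}$$

and call the maximiser $\lambda(u)$. If agent $j$ is predicted to be at relative position $y_j$ at the horizon, we call $\tau I(y_j/\tau)$ its *cost*.

**Theorem 1 (pursuit).** *Fix the present configuration and let $\tau\to\infty$. Suppose that one agent $j$, the partner, has $y_j/\tau\to u\ne0$, and that all other costs exceed its cost by amounts $\gg\ln^2\tau$. Then, for any $n_s$,*

$$\frac{S(\alpha)}{S(\alpha')}\to\frac{w_\alpha}{w_{\alpha'}},\qquad w_\alpha=e^{v_\alpha\lambda\cdot e_\alpha}h_\alpha,\qquad\lambda=\lambda(u),\tag{4}$$

*where $e_\alpha$ and $h_\alpha$ refer to the heading after action $\alpha$.*

*The direction $\beta\in(-\pi,\pi]$ of $\lambda$ lies in the same sector between multiples of $\Delta\theta/2$ as that of $u$, and equals it at those multiples. The best action is never a turn away from $\beta$. It is the fast straight move if $\beta=0$, and a turn towards $\beta$ if $|\beta|>a$, where*

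$$a\le\max\left\{\frac{3\Delta\theta}2,\ \arctan\left(\tan\frac{\Delta\theta}2+\frac{2\Delta v}{5v_0\sin\Delta\theta}\right)\right\}.\tag{5}$$

*Moreover $a\to0$ as $\Delta\theta\to0$ at fixed speeds, uniformly in $u$.*

Under a ballistic prediction $u$ points along the partner's heading, so pursuit is alignment. At the reference values $a<24^\circ$.

We first apply this rule without post-decision noise. Headings that start on the lattice $\Delta\theta\,\mathbb Z$ then remain on it.

**Theorem 2 (noise-induced order).** *Let $\eta=0$, let the headings lie on the lattice, and suppose $a<2\Delta\theta$, as at the reference values.*

*(i) Let $\eta_\theta=0$. For all sufficiently large finite $\tau$, any given co-aligned group translates rigidly for ever. However, consider two equal co-aligned groups, of at least two agents each, pointing directly away from each other across a sufficiently wide gap. In the limit $\tau\to\infty$ they keep $\phi=0$ at all times.*

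*(ii) Let $N\ge3$ and $\eta_\theta=\tau^{-\gamma}$ with $\frac12<\gamma<1$. There are constants $C,c>0$ such that, from every initial configuration,*

$$\liminf_{\tau\to\infty}P\big[\phi_t\ge\cos(\Delta\theta/2)\big]\ge1-Ce^{-ct}.$$

Thus a vanishing amount of cognitive noise can raise the order from $0$ to at least $\cos7.5^\circ>0.991$. Without noise, the influence of a departing group decays exponentially with its distance. With noise, the fluctuations of the costs exceed any fixed difference in distance, and every agent is equally likely to be the partner.

We now allow both forms of noise, measured by

$$T=\frac{\eta^2}{2\Delta\theta}>0,\qquad\kappa=\eta_\theta^2\,\tau\ln N.$$

Let $K(k)$ and $E(k)$ be the complete elliptic integrals, and write $k'=\sqrt{1-k^2}$ and $K'=K(k')$. For $0\le\kappa<2\pi$ define $\xi\in[0,\pi/2)$ by

$$\kappa=8K\,(E-k'^2K),\qquad k=\sin(\xi/2).\tag{6}$$

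**Theorem 3 (phase diagram).** *Fix $T>0$, $0\le\kappa<2\pi$ and the speeds, and let the initial headings have a density. Take the limits $\tau\to\infty$, $t\to\infty$, $\Delta\theta\to0$ and $N\to\infty$, in that order. Put*

$$T_c=\frac2\pi\cos\xi,\qquad\text{that is,}\qquad\eta_c^2=\frac4\pi\,\Delta\theta\cos\xi.\tag{7}$$

*The mean order tends to zero for $T\ge T_c$. For $T<T_c$ it stays bounded away from zero, and it vanishes continuously as $T\uparrow T_c$. For $\kappa=0$ its limit is given parametrically by*

$$T=\frac{\pi}{2KE},\qquad\phi=\frac{\pi T}{\sinh(\pi K'/K)},\qquad0<k<1.\tag{8}$$

Near the transition Eq. (8) gives $\phi\simeq2\sqrt{1-\eta/\eta_c}$. As $\kappa\to2\pi$, $\xi\to90^\circ$ and the critical line meets the axis $\eta=0$.

The angle $\xi$ has a simple meaning. The cheapest of the $N-1$ predicted paths is the one whose end points are closest together. For large $N$ that path is a buckled elastic rod, and its chord makes an angle $\pm\xi$ with the partner's true heading.

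Our last result shows why the horizon must be taken to infinity before the time.

**Theorem 4 (finite horizons).** *For any finite $\tau$ and $N$, any $\eta>0$, any $\eta_\theta\ge0$ and any initial configuration, almost surely*

$$\lim_{t\to\infty}\frac1t\sum_{t'=1}^t\phi_{t'}^2=\frac1N.\tag{9}$$

This is the value for independent random headings. The order seen in a finite simulation with $\eta>0$ is therefore a transient, although possibly a very long one.

In summary, maximising the visual path entropy produces an explicit alignment interaction, an ordered phase with an exact boundary, and a mechanism by which cognitive noise increases order.

The results have limits. Theorems 1–3 do not cover the horizon $\tau=6$ simulated in Ref. [7], and they do not establish spatial cohesion under noise. Extrapolating Eq. (7) to $\Delta\theta=15^\circ$, $\tau=6$ and $N=250$ gives thresholds $\eta\approx33^\circ$ and $\eta_\theta\approx25^\circ$. The reported values are about $12^\circ$ and $45^\circ$, so only the order of magnitude agrees. At exactly $\kappa=0$ the partner is selected by the weak $q$-fold anisotropy of $I$, which may require very long horizons. The proof for $\kappa>0$ does not use this effect, and it gives the same boundary as $\kappa\to0$. Finally, the variant in Ref. [8] counts a node once for every path through it, and its long-horizon limit needs a separate analysis.

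## S1: Entropy at long horizons

A uniformly chosen node at depth $s$ is the end of a walk of $s$ uniformly random actions. Write $X_s$ for its displacement, $\nu_s$ for its heading index and $P_\alpha$ for its law given the first action. The generating function of $X_s$ is given by $L^s$.

*The rate function.* By the Perron–Frobenius theorem $\Lambda$ is analytic. It is invariant under rotation by $\Delta\theta$ and under reflection in axes at multiples of $\Delta\theta/2$. Its Hessian $\Lambda''$ is positive definite: even with the turns prescribed, the speeds of straight steps fluctuate independently, and such steps occur in every direction with positive frequency. Hence $\Lambda>0$ except at $\Lambda(0)=0$.

The diagonal of $L$ gives $\Lambda\ge v_*|\lambda|-\ln5$. For $|u|<v_*$, therefore, $\lambda(u)=\nabla I(u)$ is unique and analytic, $I$ is strictly convex and positive away from $0$, and

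$$I_{\max}:=\max_{|u|\le v_0}I(u)<\ln5.$$

For a mirror symmetry $\sigma$ and $u\neq\sigma u$, strict convexity gives $(\lambda-\sigma\lambda)\cdot(u-\sigma u)>0$. So $\lambda$ and $u$ lie on the same side of every mirror axis. If $u$ is on an axis then so is $\lambda$, and $\lambda\cdot u>0$. This proves the claim about sectors.

The $q$ rotations of a vector $u'$ span a regular polygon, so convexity also gives

$$I(u)<I(u')\quad\text{if}\quad|u|<|u'|\cos(\Delta\theta/2).\tag{10}$$

*A local estimate.* Let $y_s/s\to u$ with $|u|<v_*$. Let $A\subset\mathbb R^2\times\mathbb Z_q$ be bounded, with boundary of measure zero. We claim that

$$P_\alpha[(X_s-y_s,\nu_s)\in A]=s^{-1}e^{-sI(y_s/s)}\,[w_\alpha c_A+o(1)],\tag{11}$$

$$c_A=\frac{e^{-\Lambda}}{2\pi\sqrt{\det\Lambda''}}\sum_nl_n\int_{A_n}e^{-\lambda\cdot z}\,d^2z.$$

Here $\lambda=\lambda(u)$, and $l$ is the left eigenvector with $l\cdot h=1$.

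We follow the Fourier method of Ref. [12]. For $\mathbf k\ne0$ some diagonal entry of $L(\lambda+\mathrm i\mathbf k)$ is strictly smaller in modulus than that of $L(\lambda)$. Otherwise $\Delta v\,\mathbf k\cdot e_n\in2\pi\mathbb Z$ for all $n$. Since $e_{n+1}+e_{n-1}=2\cos\Delta\theta\,e_n$ and $\cos\Delta\theta$ is irrational, this forces $\mathbf k=0$. No entry is larger in modulus, so the spectral radius is below $e^{\Lambda(\lambda)}$ for all $\mathbf k\neq0$.

Put $\lambda_s=\lambda(y_s/s)$ and $\zeta=\lambda_s+\mathrm i\mathbf k$. For integrable $G$ with compactly supported transform $\hat G$,

$$\big\langle e^{\lambda_s\cdot(X_s-y_s)}G(X_s-y_s)\mathbb 1_{\nu_s=n}\big\rangle_\alpha=\int\frac{d^2\mathbf k}{(2\pi)^2}\,\hat G(\mathbf k)\,e^{\zeta\cdot(v_\alpha e_\alpha-y_s)}\,[L(\zeta)^{s-1}]_{\alpha n}.$$

The region outside a neighbourhood of $\mathbf k=0$ is exponentially negligible. Inside it the leading eigenvalue is simple, and

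$$s\Lambda(\zeta)-\zeta\cdot y_s=-sI(y_s/s)-\tfrac s2\,\mathbf k\cdot\Lambda''(\lambda_s)\mathbf k+O(s|\mathbf k|^3).$$

Gaussian integration gives

$$s^{-1}e^{-sI(y_s/s)}\left[\frac{e^{-\Lambda}w_\alpha l_n}{2\pi\sqrt{\det\Lambda''}}\int G+o(1)\right].$$

Sandwiching $e^{-\lambda\cdot z}\mathbb 1_{A_n}$ between such functions proves Eq. (11). Since the sequence $y_s$ was arbitrary, the estimate is locally uniform in $y_s/s$.

*Proof of Eq. (4).* Call a node *lit* if at least one sensor is active. A node is lit if it is within distance $1$ of another agent's centre, since half of its view is then covered. It is unlit if all other agents are beyond $R=1/\sin[\pi/(2n_sN)]$. The lit fraction of branch $\alpha$ is

$$p_\alpha=\frac4{5^\tau-1}\sum_{s=1}^\tau5^{s-1}P_\alpha[\text{lit at depth }s].$$

Let $y_j(s)$ be the predicted path of agent $j$ and $\mathcal C_j$ its cost. Apply Chernoff's bound with $\lambda=\lambda(y_j(\tau)/\tau)$. The predicted speed is $v_0$, so Eq. (3) gives

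$$P_\alpha[|X_s-y_j(s)|\le R]\le Ce^{s\Lambda-\lambda\cdot y_j(s)}\le Ce^{-\mathcal C_j+(\tau-s)I_{\max}}.$$

Because $I_{\max}<\ln5$, agent $j$ contributes $O(e^{-\mathcal C_j})$ to $p_\alpha$. Depths $s\le\tau-\ln^2\tau$ contribute only $O(e^{-\mathcal C_j-c\ln^2\tau})$. By Eq. (11), the leaves near the partner $j$ contribute at least $c\,e^{-\mathcal C_j}/\tau$. Hence only nodes near the partner, at depths $s>\tau-\ln^2\tau$, matter.

Since $I$ is Lipschitz on $|u|\le v_0$ and slightly beyond, the gap in costs puts all other agents at a diverging distance from these nodes. They add $o(1)$ to the coverage of any sensor. The lit set therefore contains the set $A$ lit by a single disc. It is contained in the set obtained by lowering the sensor threshold by any fixed small amount. These sets are bounded and semi-algebraic, so their boundaries have measure zero, and the larger sets decrease to $A$.

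Summing Eq. (11) over the remaining depths gives $p_\alpha/p_{\alpha'}\to w_\alpha/w_{\alpha'}$. Also $p_\alpha\to0$, since $I(u)>0$. Finally,

$$S(\alpha)=-p_\alpha\ln p_\alpha-(1-p_\alpha)\ln(1-p_\alpha)+p_\alpha S_{\rm lit},\qquad0\le S_{\rm lit}\le n_s\ln2,$$

where $S_{\rm lit}$ is the entropy among lit nodes. Thus $S(\alpha)\sim p_\alpha\ln(1/p_\alpha)$, and Eq. (4) follows.

## S2: Steering

Put $x=v_0|\lambda|$, $\epsilon=\Delta v/v_0$, $c_n=\cos(n\Delta\theta-\beta)$ and $g_n=e^{xc_n}h_n$. The two turns score $g_{\pm1}$. The best straight move scores $g_0e^b$, where $b=\epsilon x|c_0|$. The eigenvalue equation reads

$$g_{n+1}+g_{n-1}=U(c_n)g_n,\qquad U(c)=5e^{\Lambda-xc}-1-2\cosh(\epsilon xc).\tag{12}$$

Since $\Lambda>0$ and $\epsilon<1$, we have $U'\le-4xe^{-x}$ on $[-1,1]$.

*Monotonicity.* We claim that $c_n>c_m$ implies $g_n>g_m$. Let $\sigma$ be the lattice reflection exchanging $n$ and $m$, and put $d=g-g\circ\sigma$. On the half circle of sites with $c_r>c_{\sigma r}$,

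$$U(c_r)d_r-d_{r+1}-d_{r-1}=[U(c_{\sigma r})-U(c_r)]\,g_{\sigma r}>0.$$

Suppose that the minimum of $d/g$ on this half circle is $-\mu\le0$, attained at $r$. Then $d+\mu g$ vanishes at $r$ and is non-negative at both neighbours. This includes a neighbour outside the half circle, which is either fixed by $\sigma$ or equal to $\sigma r$. Adding $\mu g$ to $d$ does not change the left side above, so that side is non-positive, a contradiction. If $c_n=c_m$ then $g_n=g_m$ by symmetry.

Hence a turn away from $\beta$ is never best, and the fast move wins at $\beta=0$.

*The bound on $a$.* By symmetry take $\beta>0$. If $\beta\ge\pi/2$, then $U(c_0)>5e^b-1-2\cosh b\ge2e^b$, so $g_1>g_0e^b$ and the agent turns.

Now let $3\Delta\theta/2\le\beta<\pi/2$ and suppose $g_1\le g_0e^b$. Monotonicity gives $g_{-1}\le g_0$ and $g_2\ge g_1$. Therefore $U(c_0)\le1+e^b$ and $U(c_1)\ge1+e^{-b}$. Eliminating $\Lambda$ between these inequalities gives

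$$e^{x(c_1-c_0)}\le\frac{2+e^b+2\cosh b}{2+e^{-b}+2\cosh b}\le e^{2b/5}.$$

The last step is equivalent to $\sinh b/(2+3\cosh b)\le\tanh(b/5)$. This holds because the left side is at most $\frac25\tanh(b/2)$ and $\tanh$ is concave. Thus $c_1-c_0\le2\epsilon c_0/5$, which rearranges to Eq. (5).

*Small turning angles.* We first show that $x\to0$ uniformly for $|u|\le v_0$. Equation (12) has a positive solution, so the quadratic form $\sum_n[U(c_n)f_n^2-2f_nf_{n+1}]$ is non-negative. Testing it on the indicator of the $m$ sites nearest to $\beta$ shows that $U\ge2-2/m$ at one of them. Let $\Delta\theta\to0$ and then $m\to\infty$. At any fixed $x>0$, uniformly in $\beta$,

$$\liminf\Lambda\ge x+\ln[(3+2\cosh\epsilon x)/5]>x.$$

But $\Lambda(\lambda(u))=\lambda\cdot u-I(u)\le x$, and $\Lambda/x$ increases along rays. So $x\to0$, and $U\to2$ uniformly.

Suppose that going straight were optimal along a sequence $\Delta\theta\to0$ with $0<\beta_0\le\beta<\pi/2$. Then $\Phi=g_1-g_0$ lies between $0$ and $(e^{\epsilon x}-1)g_0$. Equation (12) gives $g_{-n}/g_0\to1$ for each fixed $n$.

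Fix $m$, and put $V_n=U(c_n)-2$ and $m'=\lfloor\beta/\Delta\theta-\frac12\rfloor$. Let $G_-$ be the sum of $g_n$ over $-m<n\le0$, and $G_+$ the sum over $1\le n\le m'$. Sum Eq. (12) over each range and drop the far boundary term, whose sign is fixed by monotonicity. This gives $\Phi\ge V_0G_-$ and $\Phi\ge-\sum_{n=1}^{m'}V_ng_n$. Hence

$$\frac\Phi{G_-}+\frac\Phi{G_+}\ge\frac1{G_+}\sum_{n=1}^{m'}(V_0-V_n)g_n\ge c\,x.$$

Here $c>0$ depends only on $\beta_0$, because at least half of the weight $G_+$ lies on $n\ge m'/2$. The left side is at most $\epsilon x[1/m+o(1)]$, a contradiction for large $m$. This completes Theorem 1.

## S3: Alignment without post-decision noise

*Theorem 2(i).* Agents with a common heading are predicted to move as one rigid group, and different groups separate linearly with depth. Apply S1 to each group $G$ as a single target. Take $y_s=v_0se_G$, and let $A$ be the set lit by the group's present arrangement. All lattice directions have the same cost, so $S(\alpha)$ is asymptotically proportional to $\sum_Gc_{A_G}w_\alpha(\lambda_G)$.

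With one group, $\beta=0$ and all agents choose the fast move. Their relative positions are unchanged, so they choose it for ever.

Now add a group departing in the opposite direction at distance $r$. The formula for $c_A$ multiplies its weight by $e^{-|\lambda|r}$. For large $r$ the fast move still wins strictly, and $r$ then increases.

*Theorem 2(ii).* The predicted heading of agent $j$ deviates by $(\eta_\theta^2\tau)^{1/2}B_j(s/\tau)$. Here $\eta_\theta^2\tau\to0$, and the $B_j$ converge to independent standard Brownian motions. Expand $I$ about a lattice direction, where its transverse derivative vanishes. This gives, in distribution,

$$\frac{\mathcal C_j-\tau I(v_0)}{\tau^{2-2\gamma}}\to-\frac{v_0|\lambda|}2\int_0^1B_j^2+\frac{v_0^2I_{\perp\perp}}2\Big(\int_0^1B_j\Big)^2.$$

Present positions change the costs only by $O(1)$. The limits are independent and identically distributed. They have no atoms, being non-zero quadratic forms in Gaussian variables.

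Theorem 1 thus applies with probability tending to one. Each agent selects a uniformly random partner, independently of the others. It keeps its heading if the partner shares it, and turns towards a partner two or more lattice steps away. At one step it may do either, and with an opposite partner it may turn either way. A state confined to two adjacent directions therefore remains so.

It remains to give selections that reach such a state in at most $2q$ steps, however these choices are resolved.

1. Among $N\ge3$ agents some two are not opposite. Let them always select each other. Within $q/4$ steps they are confined to two fixed adjacent directions. If their headings ever coincide, they keep that heading.
2. While their headings differ, each agent outside the two directions selects a member of the pair that is neither adjacent nor opposite to it. It then moves one step closer. Agents already inside select a member of the pair. This finishes within $q/2$ steps.
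3. If the pair coincides, say at heading $0$, the others select it and reach $\{-1,0,1\}$ within $q/2$ steps. If both $\pm1$ are occupied, those agents select partners in the other of these two directions and move to $0$.

These selections have limiting probability at least $(N-1)^{-2qN}$ in each block of $2q$ steps. Two adjacent directions give $\phi\ge\cos(\Delta\theta/2)$, which proves the claim.

## S4: Stationary headings

We first show that the headings form a Markov chain on their own as $\tau\to\infty$.

*The case $\kappa>0$.* By Donsker's theorem,

$$y_j/\tau\to v_0e^{\mathrm i(\theta_j-\theta_i)}Z_j,\qquad Z_j=\int_0^1e^{\mathrm iB_j(s)}ds,$$

in distribution. The $B_j$ are now independent Brownian motions of variance $\kappa/\ln N$ per unit time. By Hörmander's theorem $Z_j$ has a density, so the costs almost surely differ at order $\tau$.

*The case $\kappa=0$.* The costs are $\tau J(\theta_j-\theta_i)+O(1)$, where $J(\delta)=I(v_0e^{\mathrm i\delta})$ is analytic and $\Delta\theta$-periodic. We show that $J$ is not constant, by a diamagnetic argument.

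Write $e^{z\cos\theta}=\sum_rM_r(z)e^{\mathrm ir\theta}$. The modified Bessel functions $M_r$ are positive and convex for $z>0$. In the Fourier basis of $\mathbb Z_q$, the $(m,n)$ entry of $5L$ is

$$\sum_{r\equiv m-n}e^{-\mathrm ir\beta}\big[M_r(x+\epsilon x)+M_r(x-\epsilon x)+(1+2\cos m\Delta\theta)M_r(x)\big].$$

Every bracket is positive by convexity. If $\beta\notin\Delta\theta\,\mathbb Z$, each entry is therefore strictly smaller in modulus than at $\beta=0$. So $\Lambda(\lambda_0e^{\mathrm i\beta})<\Lambda(\lambda_0)$ for $\lambda_0=\lambda(v_0)$, and Eq. (3) gives $J(\beta)>J(0)$. The partner is thus unique for almost all headings.

In both cases, ties between the $w_\alpha$ have probability zero. By S2 they are distinct analytic functions of $u$, also when restricted to $|u|=v_0$. Theorem 1 and induction on $t$ give the limiting chain

$$\theta_i\mapsto\theta_i+\Delta\theta\,s_i+\text{noise},\qquad s_i\in\{0,\pm1\}.$$

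Its transition density is bounded below, so it converges to a unique stationary law $\mu_q$.

*The drift for small $\Delta\theta$.* For $\kappa>0$, Eq. (10) shows that the partner becomes the agent with the smallest $|Z_j|$. Its index is uniform. Let $\xi_N$ be the argument of this smallest $Z_j$, which has a symmetric law with a density. Since $a\to0$, the mean of $s_i$ converges uniformly to

$$F_i=\frac1{N-1}\sum_{j\ne i}\big\langle\operatorname{sgn}\sin(\theta_j-\theta_i+\xi_N)\big\rangle.\tag{13}$$

For $\kappa=0$, the indicator that $i$ selects $j$ is $\Delta\theta$-periodic in every heading. By symmetry its average over a period cell is $1/(N-1)$. The law $\mu_q$ is a convolution with a Gaussian of width $\sqrt{2T\Delta\theta}$. Shifting it within a cell thus changes it by only $O(\sqrt{\Delta\theta})$ in total variation. Averaging over these shifts gives Eq. (13) with $\xi_N=0$. This holds under $\mu_q$, against any continuous function supported away from the set where two headings are equal or opposite.

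*The Gibbs law.* For smooth $G$, stationarity and Taylor expansion give

$$\Big\langle\sum_i(s_i\partial_iG+T\partial_i^2G)\Big\rangle_{\mu_q}\to0.$$

Any limit point $\mu$ therefore solves $T\nabla^2\mu=\nabla\cdot(\bar F\mu)$ for some bounded $\bar F$. The gradient of the Green function of the $N$-torus is in $L^p$ for some $p>1$. Iterating Young's inequality shows that $\mu$ has a bounded density, and the equation then puts this density in $H^1$. Consequently $\bar F=F$ almost everywhere on the support of $\mu$.

Let $d(\theta)\in[0,\pi]$ be the distance from $0$ on the circle. Then $F=-\nabla H$, with

$$H=\frac1{N-1}\sum_{i<j}W_N(\theta_i-\theta_j),\qquad W_N(\theta)=\langle d(\theta+\xi_N)\rangle.$$

Testing the equation against $\mu e^{H/T}$ shows that this function is constant. Hence $\mu_q$ converges to the Gibbs law proportional to $e^{-H/T}$.

## S5: The cheapest prediction

Let $0<\kappa<2\pi$, and define the bending energy $\mathcal A[B]=\frac12\int_0^1B'^2$. By Schilder's theorem [13], the paths $B_j$ obey a large deviation principle with speed $\ln N$ and rate $\mathcal A/\kappa$.

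With probability tending to one, all $N-1$ samples therefore lie in any given neighbourhood of the compact set $\{\mathcal A\le\kappa\}$. Likewise, some sample lies in any given open set that meets $\{\mathcal A<\kappa\}$. The selected path thus approaches the minimisers of $|Z|$ subject to $\mathcal A\le\kappa$. This is Euler's problem of the pinned elastica.

Suppose the minimum is positive, and put $\vartheta=B-\arg Z$. Adding a constant to $B$ changes neither $|Z|$ nor $\mathcal A$, so both ends are free. The Lagrange multiplier cannot vanish, since that would give a straight path. Hence $\mathcal A=\kappa$ and

$$\vartheta''=-\omega^2\sin\vartheta,\qquad\vartheta'(0)=\vartheta'(1)=0.$$

This is a pendulum making $n$ half oscillations of some amplitude $\xi$. With $k=\sin(\xi/2)$, its standard solution gives

$$\omega=2nK,\qquad|Z|=\frac{2E}K-1,\qquad\mathcal A=\omega^2(|Z|-\cos\xi)=8n^2K(E-k'^2K).$$

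The chord decreases with $k$ and the energy increases with $k$. The minimum therefore has $n=1$, which gives Eq. (6) and $\arg Z=\pm\xi$.

At $k^2=\frac12$, Legendre's relation $2EK-K^2=\pi/2$ gives $\kappa=2\pi$. The chord there is still positive, because $|\vartheta|\le\pi/2$. The minimum of $|Z|$ is continuous in $\kappa$, by rescaling $B$, and equals $1$ at $\kappa=0$. It thus remains positive throughout our range, as supposed.

It follows that $\xi_N\to\pm\xi$ with equal probabilities, and $W_N$ converges uniformly to

$$W(\theta)=\tfrac12[d(\theta+\xi)+d(\theta-\xi)]=\frac\pi2-\frac4\pi\sum_{n\ \rm odd}\frac{\cos n\xi\,\cos n\theta}{n^2}.$$

## S6: The order-disorder transition

Use the normalised measure on the circle. For a density $f$ let $m_n=\int fe^{-\mathrm in\theta}$. By Sanov's theorem and Varadhan's lemma [13], the empirical distribution of headings concentrates on the minimisers of

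$$\mathcal F[f]=T\int f\ln f-\frac2\pi\sum_{n\ \rm odd}\frac{\cos n\xi}{n^2}|m_n|^2.\tag{14}$$

These form a compact set, on which $\phi=|m_1|$. Each is positive and continuous, and satisfies $T\ln f+W*f=\text{const}$.

*Disorder.* We use the Lebedev–Milin inequality, as Mun and Rosenzweig did for other circular models [14]. It states that $\ln\int e^y\le\sum_{n\ge1}n|y_n|^2$ for real $y$ of mean zero with Fourier coefficients $y_n$. Insert truncations of $y_n=m_n/n$ in $\int f\ln f\ge\int fy-\ln\int e^y$. This gives

$$\int f\ln f\ge\sum_{n\ge1}\frac{|m_n|^2}n.$$

For odd $n\ge3$ we have $|\cos n\xi|<n\cos\xi$. Hence $\mathcal F\ge0$ for $T\ge T_c$, and equality requires $m_n=0$ for all $n\ge2$. For such a density, expanding the logarithm gives $\int f\ln f>|m_1|^2$ unless $m_1=0$. The uniform density is therefore the only minimiser for $T\ge T_c$. By compactness, all minimisers converge to it as $T\uparrow T_c$.

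*Order.* For $T<T_c$, a small perturbation in $m_1$ makes $\mathcal F$ negative, so no minimiser is uniform. We show that $m_1\ne0$, using two-point rearrangement [15].

Rotate a minimiser so that it is not even. On $(0,\pi)$ put $D(\theta)=f(\theta)-f(-\theta)$ and

$$Q(\theta,\theta')=W(\theta+\theta')-W(\theta-\theta').$$

The function $W$ is non-decreasing on $[0,\pi]$ and strictly increasing near $\pi/2$. Thus $Q\ge0$, with strict inequality if either argument is $\pi/2$.

Exchange $f(\theta)$ and $f(-\theta)$ wherever $D<0$. This preserves the entropy and the even part of $f$. The odd part contributes $-\frac14\iint QDD$ to the energy, and replacing $D$ by $|D|$ cannot raise this. The new density is therefore also a minimiser, and its Euler–Lagrange equation gives

$$T\left|\ln\frac{f(\theta)}{f(-\theta)}\right|=\int_0^\pi Q(\theta,\theta')\,|D(\theta')|\,\frac{d\theta'}{2\pi}.$$

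The right side is positive at $\theta=\pi/2$, so $D(\pi/2)\ne0$. It is then positive for every $\theta\in(0,\pi)$. Thus $D$ has one sign, and $\int f\sin\theta\ne0$. Compactness bounds $|m_1|$ away from zero.

*The order parameter at $\kappa=0$.* The stationary densities for sign coupling were found by Bonilla *et al.* [16] in a model of oscillators. We recall them and identify the minimiser.

Since $d(\theta)+d(\theta+\pi)=\pi$, the Euler–Lagrange equation gives $f=Ce^y$ with $y(\theta+\pi)=-y(\theta)$. Differentiating it twice gives $y''=-(2C/\pi T)\sinh y$. Up to rotation, the non-constant normalised solutions are

$$f=\frac KE\,\mathrm{dn}^2\!\Big(\frac{nK\theta}\pi,k\Big),\qquad T=\frac\pi{2n^2KE},\qquad n\text{ odd}.$$

If $n>1$, the density $f(\theta/n)$ has the same entropy and multiplies the negative term of Eq. (14) by $n^2$. The minimiser therefore has $n=1$.

The product $KE$ increases strictly from $\pi^2/4$ to infinity, since its derivative is $(E^2-k'^2K^2)/(kk'^2)>0$. So $T<2/\pi$ determines $k$ uniquely. The first Fourier coefficient of $f$ is $\pi^2/[2KE\sinh(\pi K'/K)]$, which is Eq. (8). This completes Theorem 3.

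## S7: Loss of order at finite $\tau$

Call a configuration *free* if all pair distances exceed $R+\tau(2v_0+\Delta v)$. Every node is then unlit, so the agents choose independent uniform actions. We show that the configuration is free for a fraction of the time that tends to one.

*Free periods have infinite mean.* Planar Brownian motion does not hit points. Consider $N$ independent Brownian motions with initial mutual distances at least $1$. There are $t_1,\delta>0$ such that, with probability above $3/4$, they stay $\delta$ apart until time $t_1$ and finish more than $2$ apart. A union bound over pairs makes this uniform in the starting points.

Free agents are persistent random walks and satisfy the invariance principle. Hence there is an $r_0$ with the following property. From separation at least $r\ge r_0$, with probability at least $1/2$, the agents remain free for $t_1r^2$ steps and reach separation $2r$.

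Iterating, a free period begun at separation $r_0$ lasts at least $4^mt_1r_0^2$ steps with probability at least $2^{-m-1}$. This lower bound has infinite mean.

*Such periods keep occurring.* Assign the agents $N$ narrow arcs of headings, so that their sets of possible velocities have disjoint convex hulls. Whatever actions are chosen, the noise puts every heading in its arc with a probability bounded below.

While this continues, each pair has a relative velocity bounded below along a fixed direction. The pair is then closer than $r_0$ for only a bounded number of steps. So there is a $t_0$ such that, from any configuration, separation $r_0$ is reached within $t_0$ steps with a probability bounded below.

Divide time into cycles. Each consists of one such attempt, begun at a non-free time, followed by the free period after it, if any. A cycle contains at most $t_0+1$ non-free times. Conditionally on the past, its length stochastically dominates a fixed variable of infinite mean. By the strong law of large numbers, only $o(t)$ of the first $t$ times are non-free.

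*The order.* Let $C_t=\cos(\theta_i^t-\theta_j^t)$ for $i\ne j$. At a free time the conditional mean of $C_{t+1}$ is $\varrho^2C_t$, where

$$\varrho=\tfrac15(3+2\cos\Delta\theta)\,e^{-\eta^2/2}<1.$$

The strong law for bounded martingale differences gives $(1-\varrho^2)\sum_{t'\le t}C_{t'}=o(t)$ almost surely. Since $\phi^2=1/N+N^{-2}\sum_{i\ne j}\cos(\theta_i-\theta_j)$, Theorem 4 follows.

## References

[1] T. Vicsek, A. Czirók, E. Ben-Jacob, I. Cohen and O. Shochet, Phys. Rev. Lett. **75**, 1226 (1995).

[2] J. Toner and Y. Tu, Phys. Rev. Lett. **75**, 4326 (1995).

[3] T. Vicsek and A. Zafeiris, Phys. Rep. **517**, 71 (2012).

[4] A. D. Wissner-Gross and C. E. Freer, Phys. Rev. Lett. **110**, 168702 (2013).

[5] R. P. Mann and R. Garnett, J. R. Soc. Interface **12**, 20150037 (2015).

[6] H. J. Charlesworth and M. S. Turner, Proc. Natl. Acad. Sci. USA **116**, 15362 (2019).

[7] H. L. Devereux and M. S. Turner, Phys. Rev. Lett. **130**, 168201 (2023); arXiv:2303.17906.

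[8] S. Turley and M. Turner, arXiv:2601.14344 (2026).

[9] T. Shah, I. Nemenman, D. Polani and S. Tiomkin, arXiv:2604.21155 (2026).

[10] J. Giraldo-Barreto and V. Holubec, arXiv:2504.07778 (2025); arXiv:2604.08134 (2026).

[11] P. Ney and E. Nummelin, Ann. Probab. **15**, 561 (1987); R. Chetrite and H. Touchette, Ann. Henri Poincaré **16**, 2005 (2015).

[12] C. Stone, Ann. Math. Stat. **36**, 546 (1965); for Markov chains see Y. Guivarc'h and J. Hardy, Ann. Inst. H. Poincaré Probab. Stat. **24**, 73 (1988).

[13] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).

[14] K. Mun and M. Rosenzweig, arXiv:2604.16288 (2026); for the inequality see P. L. Duren, *Univalent Functions* (Springer, 1983), Ch. 5.

[15] A. Baernstein II and B. A. Taylor, Duke Math. J. **43**, 245 (1976).

[16] L. L. Bonilla, C. J. Pérez Vicente, F. Ritort and J. Soler, Phys. Rev. Lett. **81**, 3643 (1998).
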